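\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}

\newcommand{\db}[1]{[\hspace{-0.2ex}[#1]\hspace{-0.2ex}]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tn}[1]{\textnormal{#1}}

\title{Blocks of profinite groups do not determine their defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the profinite version of Scott's defect group question has a negative answer at every prime $p$. There are arbitrarily large finite families of finitely generated virtually pro-$p$ groups $G$ whose completed group algebras $\Z_p\db{G}$ are all isomorphic to one and the same block, while the corresponding defect groups are pairwise non-isomorphic, and indeed pairwise non-commensurable. The defect groups are free pro-$p$ groups of finite rank. Over a finite unramified extension of $\Z_p$ they may instead be taken to be Demushkin groups. We also prove that the completed group algebra determines the Euler characteristic of the group, and use this to describe all the defect groups that a block from the first construction can have.
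\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $R$ a field of characteristic $p$ or a $p$-adic ring. Each block $B$ of $RG$ comes with a conjugacy class of $p$-subgroups of $G$, its \emph{defect groups}, and much of block theory consists of showing that the defect group controls the algebra $B$. The definition of a defect group refers to $G$, however, and a given algebra may be a block of many groups. One would like to know whether $B$ by itself, or even its Morita equivalence class, determines the defect group up to isomorphism. Over $p$-adic rings this question goes back to Scott \cite{Sc}.

The order of the defect group is a Morita invariant, and a finite $p$-group $P$ is determined by $\Z_pP$, by the theorem of Roggenkamp and Scott \cite{RS} (see also Weiss \cite{We}). Further positive results are given in \cite{NS}. In the other direction, Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic $2$-groups with isomorphic group algebras over $\F_2$. To our knowledge, no finite counterexample has been found over a $p$-adic ring, or over a field of odd characteristic.

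Defect groups of blocks of profinite groups were introduced by Franquiz Flores and MacQuarrie \cite{FM}. Their control over the block has since been confirmed for cyclic defect groups \cite{FMc}, for the infinite dihedral pro-$2$ group \cite{EFM} and for $\Z_p^n$ \cite{EM}. Eisele and MacQuarrie also show in \cite{EM} that a block with finitely generated defect group is a block of a virtually pro-$p$ group and has finitely many simple modules, so that these blocks are the closest relatives of the blocks of finite groups. Our main theorem says that already among them, and already over $\Z_p$, the defect group is not an invariant of the block. Call two profinite groups \emph{commensurable} if they have isomorphic open subgroups.

\begin{teo}\label{teo:mainfree}
Let $p$ be a prime and $n\geqslant 1$. There are finitely generated virtually pro-$p$ groups $G_0,\ldots,G_n$ with the following properties:
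\begin{enumerate}
\item The algebras $\Z_p\db{G_0},\ldots,\Z_p\db{G_n}$ are isomorphic, and each is a single block.
\item The defect groups $D_i\leqslant G_i$ of these blocks are free pro-$p$ groups of finite rank, and no two of them are commensurable.
\end{enumerate}
\end{teo}

Extending scalars, one obtains isomorphic principal blocks with non-commensurable defect groups over every field of characteristic $p$, and over every complete discrete valuation ring of mixed characteristic $(0,p)$. For $p=2$ there is an example in which both groups are $2$-generated and the defect groups have ranks $10$ and $16$ (Remark \ref{rem:example}).

The phenomenon is not confined to cohomological dimension one. The pro-$p$ completion of the fundamental group of a closed orientable surface of genus at least $2$ is a Demushkin group, which we call a \emph{pro-$p$ surface group}.

\begin{teo}\label{teo:mainsurface}
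Let $p$ be a prime and $n\geqslant 1$. There are a finite unramified extension $\OO$ of $\Z_p$ and finitely generated virtually pro-$p$ groups $G_0,\ldots,G_n$ such that the algebras $\OO\db{G_i}$ are isomorphic blocks, whose defect groups are pairwise non-commensurable pro-$p$ surface groups.
\end{teo}

We also identify what it is that the algebra forgets. Let $P$ be a $p$-Sylow subgroup of a virtually pro-$p$ group $G$. We prove that when the Euler characteristic $\chi(P)$ is defined, the completed group algebra of $G$ determines the ratio $\chi(P)/|G:P|$ (Theorem \ref{teo:euler}). It does not determine $|G:P|$. This leads to an exact list of the possible defect groups for our blocks in the free case (Theorem \ref{teo:list}), and shows that no such example can be built from pro-$p$-solvable groups alone (Corollary \ref{cor:solvable}).

The construction has two steps. Given a free group or a surface group $\Gamma$ with a finite quotient $X$, we complete $\Gamma$ to an extension of $X$ by a pro-$p$ group. The $p$-Sylow subgroup of this extension sees the $p'$-part of $|X|$. We show in Section \ref{sec:algebras} that its completed group algebra sees only the semisimple quotient of $\F_pX$ (for surfaces, provided that the genus is large and the map onto $X$ is suitably chosen). In Section \ref{sec:finite} we use the tensor product theorem for $\tn{SL}_2$ to find finite groups that agree in the second respect and differ in the first.

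Two ideas are borrowed. That a formally smooth algebra is described, near a semisimple representation, by a quiver is familiar from the work of Cuntz and Quillen \cite{CQ} and Le Bruyn \cite{LB}; Proposition \ref{prop:free} is an integral statement of this kind. The substitutions we use for surface groups are algebraic versions of Goldman's twist flows \cite{Go}.

We do not settle Scott's question for finite groups, and our groups $G_i$ are not pro-$p$ groups; see Corollary \ref{cor:finite} and Remark \ref{rem:limits}. For background on profinite groups we refer to \cite{RZ}, for their cohomology to \cite{Se}, and for modular representations of finite groups to \cite{Na}.

\section{Preliminaries}

\subsection{Completed group algebras and blocks}

Throughout, $\OO$ is the ring of integers of a finite unramified extension of $\mathbb{Q}_p$ and $k=\OO/p\OO$. The completed group algebra of a profinite group $G$ is
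$$\OO\db{G}=\varprojlim\,(\OO/p^a\OO)[G/N],$$
where $a\geqslant 1$ and $N$ runs through the open normal subgroups of $G$. Isomorphisms of such algebras are understood to be $\OO$-linear homeomorphisms. We write $m_{p'}$ for the $p'$-part of a positive integer $m$, and $O_p(G)$ for the largest normal pro-$p$ subgroup of $G$.

A \emph{defect group} of a block $k\db{G}e$ is a closed subgroup $D$ of $G$, minimal subject to
$$e\in \tn{Tr}_{DN}^G\big(k\db{G}^{DN}\big)\quad\hbox{for every open normal subgroup $N$ of $G$.}$$
The defect groups of a block form a conjugacy class of pro-$p$ subgroups \cite[\S 5]{FM}. The defect groups of a block of $\OO\db{G}$ are those of its reduction modulo $p$ (cf.\ \cite[\S 2]{EM}). The \emph{principal block} is the one whose idempotent has augmentation $1$.

\begin{lem}\label{lem:principal}
The defect groups of the principal block of $G$ are the $p$-Sylow subgroups of $G$.
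\end{lem}

\begin{proof}
Applying the augmentation to an equation $e=\tn{Tr}_{DN}^G(a)$, we see that $|G:DN|$ is prime to $p$ for every $N$. As $D$ is a pro-$p$ group, it is a $p$-Sylow subgroup.
\end{proof}

\begin{rem}\label{rem:scalars}
Let $\phi:\OO\db{G}\to\OO\db{H}$ be an isomorphism. Following $\phi$ by the augmentation gives a continuous character $\lambda:G\to\OO^\times$. Composing $\phi$ with the automorphism $g\mapsto\lambda(g)^{-1}g$ of $\OO\db{G}$, we may assume that $\phi$ preserves augmentations.

Let $R$ be a field containing $k$, or a complete discrete valuation ring of residue characteristic $p$ containing $\OO$. Then $R\db{G}$ is the inverse limit of the algebras $R\otimes_\OO(\OO\db{G}/L)$, as $L$ runs through the open ideals. Hence $\phi$ induces an isomorphism $R\db{G}\to R\db{H}$ under which the principal blocks correspond. Lemma \ref{lem:principal} and its proof are valid over $R$.
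\end{rem}

For a finite group $X$ we write
$$\Sigma(X)=\F_pX/J(\F_pX),$$
where $J$ denotes the Jacobson radical. Finite fields are perfect, so finite semisimple algebras are separable. In particular $kX/J(kX)=k\otimes_{\F_p}\Sigma(X)$ and $\Sigma(X\times Y)=\Sigma(X)\otimes_{\F_p}\Sigma(Y)$. The kernel of $X\to\Sigma(X)^\times$ is $O_p(X)$, and $\Sigma(X)=\Sigma(X/O_p(X))$.

\subsection{Completion along a finite quotient}

\begin{defi}
Let $\Gamma$ be a finitely generated abstract group and $\pi:\Gamma\to X$ an epimorphism onto a finite group, with kernel $K$. Define
$$\Gamma_\pi=\varprojlim_{N\in\mathcal{N}}\Gamma/N,$$
where $\mathcal{N}$ is the set of normal subgroups $N$ of $\Gamma$ such that $N\leqslant K$ and $K/N$ is a finite $p$-group.
\end{defi}

Thus $\Gamma_\pi$ is a finitely generated profinite group that maps onto $X$ with pro-$p$ kernel.

\begin{lem}\label{lem:sylow}
If $S$ is a $p$-subgroup of $X$, then the inverse image of $S$ in $\Gamma_\pi$ is the pro-$p$ completion of $\pi^{-1}(S)$. In particular, a $p$-Sylow subgroup of $\Gamma_\pi$ is the pro-$p$ completion of a subgroup of index $|X|_{p'}$ in $\Gamma$.
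\end{lem}

\begin{proof}
Put $\Delta=\pi^{-1}(S)$. The inverse image of $S$ is $\varprojlim_{N\in\mathcal{N}}\Delta/N$, and each $\Delta/N$ is a finite $p$-group. Conversely, let $L$ be a normal subgroup of $p$-power index in $\Delta$. Then $L\cap K$ is normal of $p$-power index in $K$. It has finitely many $\Gamma$-conjugates, and their intersection is a member of $\mathcal{N}$ contained in $L$.
\end{proof}

\subsection{Free groups and surface groups}

Denote by $F_d$ the free group on $x_1,\ldots,x_d$, and by
$$\Gamma_g=\langle a_1,b_1,\ldots,a_g,b_g\mid [a_1,b_1]\cdots[a_g,b_g]=1\rangle$$
the surface group of genus $g$, where $[a,b]=aba^{-1}b^{-1}$. We always assume that $d,g\geqslant 2$. The Euler characteristics of these groups are $\chi(F_d)=1-d$ and $\chi(\Gamma_g)=2-2g$. A subgroup of finite index $m$ in either is a group of the same kind, with Euler characteristic multiplied by $m$.

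\begin{lem}\label{lem:commensurable}
Let $\Delta,\Delta'$ be both free groups or both surface groups, as above. If their pro-$p$ completions are commensurable, then $\chi(\Delta)/\chi(\Delta')=p^a$ for some $a\in\Z$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sylow}, applied with $X$ a $p$-group, an open subgroup of the pro-$p$ completion of $\Delta$ is the pro-$p$ completion of a subgroup of $p$-power index in $\Delta$, and similarly for $\Delta'$. The pro-$p$ completions of $F_d$ and $\Gamma_g$ have abelianizations $\Z_p^d$ and $\Z_p^{2g}$, so they determine $d$ and $g$ respectively. The result follows.
\end{proof}

Let $q:\Gamma_g\to F_g$ be the epimorphism with $q(a_i)=x_i$ and $q(b_i)=1$. We need two classical facts about automorphisms.

\begin{lem}\label{lem:mcg}
\begin{enumerate}
\item For every $\beta\in\tn{Aut}(F_g)$ there is $\alpha\in\tn{Aut}(\Gamma_g)$ with $q\alpha=\beta q$.
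\item Give the free abelian group on $a_1,b_1,a_2,b_2$ the alternating form for which these elements are a standard symplectic basis. Every isometry is induced by an automorphism of the free group on $a_1,b_1,a_2,b_2$ that fixes $[a_1,b_1][a_2,b_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $q$ is induced by the inclusion of the boundary into a handlebody. Every outer automorphism of the fundamental group of a handlebody is induced by a homeomorphism \cite{McM}, and inner automorphisms obviously lift, which gives Part 1. Part 2 is the surjectivity of the symplectic representation of the mapping class group \cite[Theorem 6.4]{FaM}, each mapping class being represented by a homeomorphism that fixes a disc pointwise.
\end{proof}

An automorphism as in Part 2 defines an automorphism of $\Gamma_g$ fixing $a_i$ and $b_i$ for $i>2$.

\section{The algebra of a representation}\label{sec:algebras}

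\subsection{Definition and basic properties}

In this section $\Gamma$ is a finitely generated group and $\Sigma$ is a finite semisimple $k$-algebra. We say that a homomorphism $\rho:\Gamma\to\Sigma^\times$ is \emph{spanning} if its image spans $\Sigma$ over $k$.

\begin{defi}
Let $\rho$ be spanning and let $I_\rho$ be the kernel of the induced surjection $\OO\Gamma\to\Sigma$. Define
$$A(\Gamma,\rho)=\varprojlim_m\,\OO\Gamma/I_\rho^m.$$
\end{defi}

An epimorphism $\pi:\Gamma\to X$ onto a finite group gives a spanning homomorphism $\rho_\pi$, with $\Sigma=k\otimes_{\F_p}\Sigma(X)$.

\begin{lem}\label{lem:completion}
\begin{enumerate}
\item The rings $\OO\Gamma/I_\rho^m$ are finite.
\item $\OO\db{\Gamma_\pi}\cong A(\Gamma,\rho_\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $I=I_\rho$, and let $K$ be a normal subgroup of finite index in $\Gamma$ on which $\rho$ is trivial. Put $K_m=K\cap(1+I^m)$, a normal subgroup of $\Gamma$. Then $K/K_m$ embeds in the multiplicative group $1+I/I^m$. This group has a central series with factors $I^j/I^{j+1}$, which are killed by $p$ because $p\in I$. So $K/K_m$ is a finitely generated nilpotent group of $p$-power exponent, and hence a finite $p$-group. The ring $\OO\Gamma/I^m$ is a quotient of $(\OO/p^m\OO)[\Gamma/K_m]$, proving Part 1.

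For Part 2, take $\rho=\rho_\pi$ and $K=\tn{Ker}(\pi)$. For $N\in\mathcal{N}$ and $a\geqslant 1$, let $L_{N,a}$ be the kernel of $\OO\Gamma\to(\OO/p^a\OO)[\Gamma/N]$. We have just seen that $K_m\in\mathcal{N}$ and $L_{K_m,m}\subseteq I^m$. In the other direction, $p$ and the augmentation ideal of the normal $p$-subgroup $K/N$ generate a nilpotent ideal of $(\OO/p^a\OO)[\Gamma/N]$, with quotient $kX$. Since $J(kX)$ is nilpotent, some power of $I$ lies in $L_{N,a}$. The two families of ideals are therefore cofinal in one another, and give the same completion.
\end{proof}

By a \emph{thickening} of $\Sigma$ we mean a finite $\OO$-algebra $T$ together with a surjective $\OO$-algebra homomorphism $T\to\Sigma$ with nilpotent kernel. Morphisms of thickenings are $\OO$-algebra homomorphisms commuting with the maps to $\Sigma$. Note that an element of $T$ is a unit as soon as its image in $\Sigma$ is. For any homomorphism $\rho:\Gamma\to\Sigma^\times$, denote by $\tn{Lift}_\rho(T)$ the set of homomorphisms $\Gamma\to T^\times$ lifting $\rho$. We write $\rho\sim\rho'$ if the functors $\tn{Lift}_\rho$ and $\tn{Lift}_{\rho'}$ are isomorphic.

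\begin{lem}\label{lem:yoneda}
If $\rho,\rho':\Gamma\to\Sigma^\times$ are spanning and $\rho\sim\rho'$, then $A(\Gamma,\rho)\cong A(\Gamma,\rho')$.
\end{lem}

\begin{proof}
On the category of thickenings whose kernel has $m$-th power zero, $\tn{Lift}_\rho$ is represented by $\OO\Gamma/I_\rho^m$. Yoneda's lemma gives isomorphisms $\OO\Gamma/I_\rho^m\cong\OO\Gamma/I_{\rho'}^m$. They are compatible as $m$ varies, since they come from a single natural isomorphism.
\end{proof}

\subsection{Free groups}

Bimodules over $\Sigma$ are modules for the semisimple algebra $\Sigma\otimes_k\Sigma^{\tn{op}}$. If $V$ is a bimodule, we denote by $\Sigma\ltimes V$ the algebra $\Sigma\oplus V$ in which $V$ is an ideal of square zero, and we put $V^\Sigma=\{v\in V\mid sv=vs\hbox{ for all }s\in\Sigma\}$.

Given a spanning $\rho:F_d\to\Sigma^\times$, let $\overline{I}_\rho$ be the image of $I_\rho$ in $kF_d$, and put
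$$E_\rho=kF_d/\overline{I}_\rho^{\,2},\qquad M_\rho=\overline{I}_\rho/\overline{I}_\rho^{\,2}.$$

\begin{lem}\label{lem:bimodule}
\begin{enumerate}
\item $E_\rho\cong\Sigma\ltimes M_\rho$ as thickenings of $\Sigma$.
\item For every finite dimensional bimodule $V$,
$$\dim_k\tn{Hom}_{\Sigma\otimes\Sigma^{\tn{op}}}(M_\rho,V)=(d-1)\dim_kV+\dim_kV^\Sigma.$$
\item The only central idempotents of $E_\rho$ are $0$ and $1$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
\item The algebra $E_\rho$ is finite by Lemma \ref{lem:completion} and has radical $M_\rho$, so this is Wedderburn's principal theorem.

\item We count the $k$-derivations $kF_d\to V$ in two ways. They correspond to the lifts of $\rho$ to $\Sigma\ltimes V$. As $F_d$ is free, their values on $x_1,\ldots,x_d$ can be chosen arbitrarily, so they form a space of dimension $d\dim_kV$.

On the other hand every such derivation vanishes on $\overline{I}_\rho^{\,2}$, so by Part 1 it amounts to a derivation $\Sigma\to V$ together with a bimodule homomorphism $M_\rho\to V$. Since $\Sigma$ is separable, the derivations $\Sigma\to V$ are inner and form a space isomorphic to $V/V^\Sigma$. Comparing dimensions gives the formula.

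\item Let $e$ be a central idempotent, with image $\overline e$ in $\Sigma$. Then $\overline eM_\rho(1-\overline e)=0$, so there are no non-zero homomorphisms from $M_\rho$ to $V=\Sigma\overline e\otimes_k(1-\overline e)\Sigma$. As $d\geqslant 2$, Part 2 forces $V=0$. So $\overline e$ is $0$ or $1$, and hence so is $e$. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:oneblock}
Suppose that $\pi:\Gamma\to X$ factors through an epimorphism $\Gamma\to F_d$. Then $\OO\db{\Gamma_\pi}$ is a single block, and its defect groups are the $p$-Sylow subgroups of $\Gamma_\pi$.
\end{cor}

\begin{proof}
Let $\rho$ be the spanning homomorphism on $F_d$ induced by $\rho_\pi$. The map $A(\Gamma,\rho_\pi)\to\Sigma$ factors through a surjection onto $E_\rho$, so by Lemma \ref{lem:bimodule} it sends each central idempotent to $0$ or $1$. Its kernel is topologically nilpotent, so contains no non-zero idempotent. Now apply Lemmas \ref{lem:completion} and \ref{lem:principal}.
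\end{proof}

\begin{prop}\label{prop:free}
Let $\rho,\rho':F_d\to\Sigma^\times$ be spanning. There are compatible isomorphisms $\OO F_d/I_\rho^m\cong\OO F_d/I_{\rho'}^m$ for all $m$, and hence $A(F_d,\rho)\cong A(F_d,\rho')$.
\end{prop}

\begin{proof}
The right hand side of the formula in Lemma \ref{lem:bimodule} does not involve $\rho$. Bimodules being semisimple, it follows that $M_\rho\cong M_{\rho'}$, and so there is an isomorphism of thickenings $\theta:E_\rho\to E_{\rho'}$.

For each $i$, choose $u_i\in A(F_d,\rho')$ whose image in $E_{\rho'}$ is $\theta(x_i)$. The image of $u_i$ in $\Sigma$ is the unit $\rho(x_i)$, so $u_i$ is a unit. Thus $x_i\mapsto u_i$ defines a homomorphism $\OO F_d\to A(F_d,\rho')$ commuting with the maps to $\Sigma$. It induces compatible homomorphisms
$$\phi_m:\OO F_d/I_\rho^m\longrightarrow\OO F_d/I_{\rho'}^m.$$

We claim that $\phi_m$ is surjective, and may suppose that $m\geqslant 2$. Let $T=kF_d/\overline{I}_{\rho'}^{\,m}$, let $J$ be the image of $\overline{I}_{\rho'}$ in $T$, and let $C\subseteq T$ be the image of $\phi_m$ modulo $p$. Since $\theta$ is surjective, $T=C+J^2$. Hence $J=(C\cap J)+J^2$, and so $J^j\subseteq C+J^{j+1}$ for every $j$. As $J$ is nilpotent, $C=T$. As $p$ is nilpotent in the target of $\phi_m$, the claim follows.

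By symmetry there is also a surjection in the opposite direction. The two rings are finite, so they have the same order and $\phi_m$ is an isomorphism.
\end{proof}

\subsection{Surface groups}

For surface groups there is a relation to preserve, and we cannot choose images of the generators freely. We connect representations by a sequence of explicit substitutions instead.

\begin{lem}\label{lem:moves}
Let $\rho:\Gamma_g\to\Sigma^\times$ be a homomorphism. Then $\rho\sim\rho'$ in each of the following cases:
\begin{enumerate}
\item $\rho'=\rho\alpha$ for some $\alpha\in\tn{Aut}(\Gamma_g)$.
\item For some $i$, $\rho'(b_i)=\rho(b_i)u$ with $u$ a unit of the subalgebra $k[\rho(a_i)]$, and $\rho'$ agrees with $\rho$ on the other generators.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, compose lifts with $\alpha$. In the second, choose $f\in\OO[t]$ with $u=f(\rho(a_i))$. If $a,b$ are elements of a thickening $T$ lifting $\rho(a_i),\rho(b_i)$, then $f(a)$ is a unit commuting with $a$, and so
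$$[a,bf(a)]=abf(a)a^{-1}f(a)^{-1}b^{-1}=[a,b].$$
Replacing $b$ by $bf(a)$ therefore defines a map $\tn{Lift}_\rho(T)\to\tn{Lift}_{\rho'}(T)$. It is natural in $T$, and its inverse replaces $b$ by $bf(a)^{-1}$.
\end{proof}

Let $z=(z_1,\ldots,z_m)$ be a list of units of $\Sigma$, of length $|z|=m\leqslant g$. Define $\rho_z:\Gamma_g\to\Sigma^\times$ by sending $a_i$ to $z_i$ for $i\leqslant m$, and all the other generators to $1$. It factors through $q:\Gamma_g\to F_g$, and is spanning if the entries of $z$ generate the algebra $\Sigma$.

By Lemmas \ref{lem:mcg} and \ref{lem:moves}, Nielsen transformations of the $g$-tuple $(z_1,\ldots,z_m,1,\ldots,1)$ do not change the class of $\rho_z$ under $\sim$. Thus we may permute the entries, or multiply one entry by a word in the others.

\begin{defi}
A unit of $\Sigma$ is \emph{derived} from the list $z$ if it lies in $k[w]$ for some element $w$ of the group generated by the entries of $z$. An \emph{extension} of $z$ is a list obtained from $z$ by appending finitely many units, each derived from the entries that precede it.
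\end{defi}

\begin{lem}\label{lem:extension}
If $z'$ is an extension of $z$ and $g>|z'|$, then $\rho_z\sim\rho_{z'}$.
\end{lem}

\begin{proof}
By induction we may assume that $z'=(z,u)$, where $u$ is a unit of $k[w]$ and $w$ is a word in the entries of $z$. Then $g\geqslant|z|+2$. Nielsen transformations give $\rho_z\sim\rho_{(w,1,z)}$ and $\rho_{(w,u,z)}\sim\rho_{z'}$, so we must show that $\rho_{(w,1,z)}\sim\rho_{(w,u,z)}$.

We alter only the values on $a_1,b_1,a_2,b_2$, and these will remain in the abelian group $k[w]^\times$. The substitutions
$$\sigma:(a_1,b_1;a_2,b_2)\mapsto(a_1,b_1b_2;a_2a_1^{-1},b_2),\qquad
\omega:(a_1,b_1;a_2,b_2)\mapsto(a_1,b_1;b_2,a_2^{-1})$$
are isometries of the free abelian group on these four generators. By Lemma \ref{lem:mcg}, their effect on four commuting values is realized by automorphisms of $\Gamma_g$. Now follow the sequence
\begin{align*}
(w,1;1,1)&\sim(w,1;w,1)&&\hbox{by }\sigma^{-1}\\
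&\sim(w,1;w,u)&&\hbox{by Part 2 of Lemma \ref{lem:moves} with }i=2\\
&\sim(w,u;1,u)&&\hbox{by }\sigma\\
&\sim(w,1;1,u)&&\hbox{by Part 2 of Lemma \ref{lem:moves} with }i=1\\
&\sim(w,1;u,1)&&\hbox{by }\omega.
\end{align*}
In the fourth line we used that $u^{-1}$ also lies in $k[w]$.
\end{proof}

The next lemma is the only place where we need to enlarge the field.

\begin{lem}\label{lem:allunits}
Let $\Sigma_0$ be a finite semisimple $\F_p$-algebra and $z$ a list of units generating $\Sigma_0$ as an algebra. For a suitable finite field $k$, there is an extension of $z$ in $k\otimes_{\F_p}\Sigma_0$ having every unit of $\Sigma_0$ among its entries.
\end{lem}

\begin{proof}
The definition of an extension makes sense in $\overline\Sigma=\overline{\F}_p\otimes\Sigma_0$. Any given extension involves only finitely many scalars, so it suffices to work there.

Let $C$ be the set of units of $\overline\Sigma$ that occur in some extension of $z$. The concatenation of two extensions of $z$ is an extension of $z$, so any finite subset of $C$ occurs in a single extension. It follows that $C$ is a subgroup of $\overline\Sigma{}^\times$ that contains the units of $\overline{\F}_p[w]$ whenever it contains $w$. It remains to prove that $C=\overline\Sigma{}^\times$.

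The group $C$ contains the non-zero scalars. If $v,w\in C$ and $v+w$ is a unit, then
$$v+w=v(1+v^{-1}w)\in C.$$
Since $C$ spans $\overline\Sigma$, it contains a basis $w_1,\ldots,w_s$. Let $U$ be the set of elements $\sum_i\lambda_iw_i$ such that every $\lambda_i$ is non-zero and every partial sum $\lambda_1w_1+\cdots+\lambda_jw_j$, for $1\leqslant j\leqslant s$, is a unit. Induction on $j$ shows that $U\subseteq C$.

Each condition defining $U$ is the non-vanishing of a polynomial in the $\lambda_i$. These polynomials are non-zero: for the partial sums, take $(\lambda_i)=(1,0,\ldots,0)$. So $U$ is a non-empty Zariski open subset of the affine space $\overline\Sigma$. If $u$ is any unit, then $U$ meets $u^{-1}U$. Taking $v$ in the intersection, we obtain $u=(uv)v^{-1}\in C$.
\end{proof}

\begin{prop}\label{prop:surface}
Let $X_0,\ldots,X_n$ be finite groups with $\Sigma(X_0)\cong\cdots\cong\Sigma(X_n)$. For a suitable $\OO$ and every sufficiently large $g$, there are epimorphisms $\pi_i:\Gamma_g\to X_i$, factoring through $q$, such that the algebras $\OO\db{(\Gamma_g)_{\pi_i}}$ are all isomorphic.
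\end{prop}

\begin{proof}
Identify each $\Sigma(X_i)$ with one algebra $\Sigma_0$. Choose a list of generators of $X_i$, and let $y^{(i)}$ be its image in $\Sigma_0^\times$. By Lemma \ref{lem:allunits} there is a finite field $k$ over which each $y^{(i)}$ has an extension $z^{(i)}$ containing all units of $\Sigma_0$. Let $\OO$ have residue field $k$, let $z$ be the concatenation of $z^{(0)},\ldots,z^{(n)}$, and let $g>|z|$.

Fix $i$. The list $z^{(i)}$ contains the entries of every $y^{(j)}$, so following $z^{(i)}$ by the remaining lists $z^{(j)}$ gives an extension of $y^{(i)}$. This extension is a rearrangement of $z$. Hence $\rho_{y^{(i)}}\sim\rho_z$ by Lemma \ref{lem:extension}.

Let $\pi_i$ send $a_1,a_2,\ldots$ to the chosen generators of $X_i$, and the remaining generators of $\Gamma_g$ to $1$. Then $\rho_{\pi_i}=\rho_{y^{(i)}}$, so $\OO\db{(\Gamma_g)_{\pi_i}}\cong A(\Gamma_g,\rho_z)$ by Lemmas \ref{lem:completion} and \ref{lem:yoneda}.
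\end{proof}

\section{Finite groups with the same semisimple quotient}\label{sec:finite}

Let $\mathbf{G}=(\tn{SL}_2(\overline{\F}_p)\times\tn{SL}_2(\overline{\F}_p))\rtimes\langle\tau\rangle$, where $\tau$ has order $2$ and exchanges the factors. For a matrix $g$, let $\overline g$ be the matrix obtained by raising its entries to the $p$-th power. Consider the finite subgroups
$$X=\{(g,\overline g)\mid g\in\tn{SL}_2(p^2)\}\rtimes\langle\tau\rangle,\qquad
Y=(\tn{SL}_2(p)\times\tn{SL}_2(p))\rtimes\langle\tau\rangle$$
of $\mathbf{G}$. Put $\varepsilon=2$ if $p$ is odd and $\varepsilon=1$ if $p=2$.

\begin{prop}\label{prop:XY}
We have $|X|_{p'}=\varepsilon(p^4-1)$ and $|Y|_{p'}=\varepsilon(p^2-1)^2$, while
$$\Sigma(X)\;\cong\;\prod_{1\leqslant i<j\leqslant p}\tn{M}_{2ij}(\F_p)\;\times\prod_{1\leqslant i\leqslant p}\tn{M}_{i^2}(\F_p)^{\varepsilon}\;\cong\;\Sigma(Y).$$
\end{prop}

\begin{proof}
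The orders follow from $|\tn{SL}_2(p^a)|=p^a(p^{2a}-1)$. Let $Z$ be either $X$ or $Y$, and let $Z_0$ be its displayed subgroup of index $2$.

For $1\leqslant i\leqslant p$, let $V_i$ be the $i$-dimensional symmetric power of the natural module for $\tn{SL}_2(\overline{\F}_p)$. The restrictions $W_{ij}$ to $Z_0$ of the outer tensor products $V_i\boxtimes V_j$ form a complete set of pairwise non-isomorphic simple $\overline{\F}_pZ_0$-modules. For $Y$ this holds because $V_1,\ldots,V_p$ are the simple modules for $\tn{SL}_2(p)$. For $X$ it is the tensor product theorem for $\tn{SL}_2(p^2)$, due to Brauer and Nesbitt \cite{BN} (see \cite{St} for the general case).

Conjugation by $\tau$ exchanges $W_{ij}$ and $W_{ji}$. By Clifford theory, the simple $\overline{\F}_pZ$-modules are therefore the modules induced from $W_{ij}$ for $i<j$, together with the $\varepsilon$ extensions of each $W_{ii}$, on which $\tau$ acts by $v\otimes v'\mapsto\pm v'\otimes v$. This gives the stated dimensions, and it remains to see that $\F_p$ is a splitting field for $Z$.

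Each of these modules is the restriction of a matrix representation of $\mathbf{G}$ defined over $\F_p$. Its trace function $t$ thus satisfies $t(x)^p=t(\Phi(x))$, where $\Phi$ is the automorphism of $\mathbf{G}$ that fixes $\tau$ and sends $(g,h)$ to $(\overline g,\overline h)$. But $\Phi$ restricts to the identity on $Y$ and to conjugation by $\tau$ on $X$. So in both cases $t$ takes values in $\F_p$ on $Z$. In positive characteristic, an absolutely irreducible representation of a finite group can be written over the field generated by its traces \cite[Theorem 9.14]{Is}, and the result follows.
\end{proof}

\begin{cor}\label{cor:family}
For every $n$ there are finite groups $X_0,\ldots,X_n$ such that the algebras $\Sigma(X_i)$ are isomorphic and the numbers $|X_i|_{p'}$ are pairwise distinct.
\end{cor}

\begin{proof}
Take $X_i=X^i\times Y^{n-i}$. Then $\Sigma(X_i)\cong\Sigma(X)^{\otimes n}$ and
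$$|X_i|_{p'}=\Big(\frac{p^2+1}{p^2-1}\Big)^i\,|X_0|_{p'}.$$
\end{proof}

\section{Euler characteristics}

We turn to what the completed group algebra does determine. If $P$ is a pro-$p$ group such that $\bigoplus_i\tn{H}^i(P,k)$ is finite dimensional, its Euler characteristic is $\chi(P)=\sum_i(-1)^i\dim_k\tn{H}^i(P,k)$. A pro-$p$ group is free if, and only if, $\tn{H}^2(P,k)=0$, and a free pro-$p$ group of rank $r$ has Euler characteristic $1-r$ \cite[I, \S 4]{Se}.

\begin{teo}\label{teo:euler}
Let $G,H$ be profinite groups with $p$-Sylow subgroups $P,Q$. Suppose that $G$ is virtually pro-$p$ and that $k\db{G}\cong k\db{H}$.
\begin{enumerate}
\item The group $H$ is virtually pro-$p$, and $k\otimes\Sigma(G/O_p(G))\cong k\otimes\Sigma(H/O_p(H))$.
\item For each $i$, $\tn{H}^i(P,k)$ is zero (respectively, finite dimensional) if, and only if, $\tn{H}^i(Q,k)$ is.
\item If $\chi(P)$ is defined, then so is $\chi(Q)$, and
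$$\frac{\chi(P)}{|G:P|}=\frac{\chi(Q)}{|H:Q|}.$$
\end{enumerate}
\end{teo}

\begin{proof}
Identify the two algebras, and hence their categories of discrete modules. All $\tn{Ext}$ groups are computed in this category.
\begin{enumerate}
\item The simple modules are those of the finite group $G/O_p(G)$, so there are finitely many. The intersection of their kernels in $H$ is thus open. Passing to finite quotients of $H$, one sees that this intersection is $O_p(H)$. Both algebras in the statement are now the quotient of $k\db{G}$ by the annihilator of all the simple modules.

\item Suppose that $\tn{H}^i(P,k)$ is zero (respectively, finite dimensional). A finite dimensional $k\db{P}$-module has only trivial composition factors, so its $i$-th cohomology has the same property. For finite dimensional $k\db{G}$-modules $W,W'$, restriction embeds
$$\tn{Ext}^i(W,W')=\tn{H}^i(G,\tn{Hom}_k(W,W'))$$
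in $\tn{H}^i(P,\tn{Hom}_k(W,W'))$. By Shapiro's lemma $\tn{H}^i(Q,k)\cong\tn{Ext}^i(k,k[H/Q])$ is a group of this form, where $k$ denotes the trivial $H$-module. The converse follows by symmetry.

\item Put $U=k[G/P]$ and $U'=k[H/Q]$. Since $P$ and $Q$ are open, these modules are both induced and coinduced. Applying Shapiro's lemma for $G$ in the first variable and for $H$ in the second, we obtain
$$\tn{H}^i(P,U')\cong\tn{Ext}^i(U,U')\cong\tn{H}^i(Q,U^*),$$
where $U^*$ is the dual of $U$ as an $H$-module. Take alternating sums of dimensions. These sums are additive on short exact sequences of coefficient modules, and the composition factors of $U'$ over $P$ and of $U^*$ over $Q$ are trivial. Hence $\chi(P)\dim_kU'=\chi(Q)\dim_kU$, as required. \qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:solvable}
In the situation of Theorem \ref{teo:euler}, suppose that $G$ and $H$ are both pro-$p$-solvable. Then $|G:P|=|H:Q|$. If moreover $P$ is free of finite rank, then $P\cong Q$.
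\end{cor}

\begin{proof}
Let $Z$ be a finite $p$-solvable group. By Fong's dimension formula \cite[Chapter 10]{Na}, the projective cover of a simple $\overline{\F}_pZ$-module $S$ has dimension $|Z|_p(\dim S)_{p'}$. Decomposing the regular module gives
$$|Z|_{p'}=\sum_S(\dim S)(\dim S)_{p'},$$
so $|Z|_{p'}$ is determined by $k\otimes\Sigma(Z)$. Both claims now follow from Theorem \ref{teo:euler}.
\end{proof}

\section{Isomorphic blocks with different defect groups}

We can now assemble the proofs of the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{teo:mainfree}]
Take $\OO=\Z_p$, and let $X_0,\ldots,X_n$ be as in Corollary \ref{cor:family}. Choose $d\geqslant 2$ for which there are epimorphisms $\pi_i:F_d\to X_i$, and put $G_i=(F_d)_{\pi_i}$. After identifying the algebras $\Sigma(X_i)$, Lemma \ref{lem:completion} and Proposition \ref{prop:free} give
$$\Z_p\db{G_i}\cong A(F_d,\rho_{\pi_i})\cong A(F_d,\rho_{\pi_j})\cong\Z_p\db{G_j}$$
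for all $i$ and $j$.

By Corollary \ref{cor:oneblock}, $\Z_p\db{G_i}$ is a single block whose defect group $D_i$ is a $p$-Sylow subgroup of $G_i$. By Lemma \ref{lem:sylow}, $D_i$ is the pro-$p$ completion of a subgroup $\Delta_i$ of index $|X_i|_{p'}$ in $F_d$, so it is free of rank
$$1+(d-1)|X_i|_{p'}.$$
If $i\neq j$, then $\chi(\Delta_i)/\chi(\Delta_j)=|X_i|_{p'}/|X_j|_{p'}$ is a quotient of distinct integers prime to $p$, so is not a power of $p$. By Lemma \ref{lem:commensurable}, $D_i$ and $D_j$ are not commensurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:mainsurface}]
Apply Proposition \ref{prop:surface} to the groups of Corollary \ref{cor:family}, and put $G_i=(\Gamma_g)_{\pi_i}$. The algebras $\OO\db{G_i}$ are isomorphic. Since $\pi_i$ factors through $F_g$, each is a single block by Corollary \ref{cor:oneblock}. By Lemma \ref{lem:sylow}, its defect group is a pro-$p$ surface group of genus $1+(g-1)|X_i|_{p'}$. Lemma \ref{lem:commensurable} shows as before that no two of these are commensurable.
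\end{proof}

In the free case, the construction accounts for every defect group that the block can have as the completed group algebra of a profinite group.

\begin{teo}\label{teo:list}
Let $\pi:F_d\to Z$ be an epimorphism onto a finite group and let $B=\Z_p\db{(F_d)_\pi}$. If $H$ is a profinite group with $\Z_p\db{H}\cong B$, then the defect groups of the block $\Z_p\db{H}$ are free pro-$p$ groups of rank
$$1+(d-1)|Z'|_{p'}$$
for some finite group $Z'$ with $\Sigma(Z')\cong\Sigma(Z)$. If $2^d\geqslant|\Sigma(Z)|$, then every such rank occurs for some $H$.
\end{teo}

\begin{proof}
Put $G=(F_d)_\pi$, and let $P,Q$ be $p$-Sylow subgroups of $G,H$. By Lemma \ref{lem:sylow}, $P$ is free and $\chi(P)/|G:P|=1-d$. By Theorem \ref{teo:euler}, the group $Z'=H/O_p(H)$ is finite with $\Sigma(Z')\cong\Sigma(Z)$, and $Q$ is free with $\chi(Q)=(1-d)|Z'|_{p'}$. With Lemma \ref{lem:principal}, this proves the first assertion.

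Conversely, suppose that $\Sigma(Z')\cong\Sigma(Z)$. Factoring out $O_p(Z')$ changes neither $\Sigma(Z')$ nor $|Z'|_{p'}$, so we may assume that $Z'$ embeds in $\Sigma(Z)^\times$. Then $|Z'|\leqslant 2^d$, so there is an epimorphism $\pi':F_d\to Z'$. The group $H=(F_d)_{\pi'}$ has the required properties, by Proposition \ref{prop:free} and Lemmas \ref{lem:completion} and \ref{lem:sylow}.
\end{proof}

If we do not insist on finite generation, a single block can have uncountably many defect groups.

\begin{cor}
For every prime $p$ there are $2^{\aleph_0}$ countably based profinite groups whose principal blocks over $\Z_p$ are isomorphic and have pairwise non-isomorphic defect groups.
\end{cor}

\begin{proof}
Let $X,Y$ be as in Proposition \ref{prop:XY}. For each sufficiently large $j$, let $G_{j,X}$ and $G_{j,Y}$ be completions of the free group of rank $1+2^j$ along $X$ and $Y$. Their $p$-Sylow subgroups are free of ranks $1+2^j|X|_{p'}$ and $1+2^j|Y|_{p'}$. As $1<|X|_{p'}/|Y|_{p'}<2$, all these ranks are distinct.

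For a sequence $s=(s_j)$ with $s_j\in\{X,Y\}$, put $G_s=\prod_jG_{j,s_j}$. By Proposition \ref{prop:free} and Remark \ref{rem:scalars} there are augmentation preserving isomorphisms $\Z_p\db{G_{j,X}}\cong\Z_p\db{G_{j,Y}}$. Taking completed tensor products and passing to the inverse limit over finite subproducts, we see that the augmented algebra $\Z_p\db{G_s}$ does not depend on $s$. Neither, then, does its principal block.

The defect group of this block is a product $\prod_jP_j$ of non-abelian free pro-$p$ groups. Suppose that it is the direct product of closed subgroups $C$ and $C'$. The projections of $C$ and $C'$ to $P_j$ commute and generate $P_j$. Centralizers of non-trivial elements of $P_j$ are procyclic, so one of the two projections is trivial. Hence $C$ is the product of some of the $P_j$. The $P_j$ are thus precisely the indecomposable direct factors of the defect group, and their ranks determine $s$.
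\end{proof}

For finite groups we obtain the following: no fixed truncation of a block determines the minimal number of generators of its defect group.

\begin{cor}\label{cor:finite}
For every prime $p$ there are integers $r_0\neq r_1$ with the following property. For every $m\geqslant 2$ there are finite groups $H_0,H_1$ such that $B_i=\Z_pH_i$ is a single block, the minimal number of generators of its defect group is $r_i$, and
$$B_0/J(B_0)^m\cong B_1/J(B_1)^m.$$
\end{cor}

\begin{proof}
Take $G_0,G_1$ from the proof of Theorem \ref{teo:mainfree}, and let $r_i$ be the rank of $D_i$. Write $T_i=\Z_pF_d/I_{\rho_{\pi_i}}^m$, a finite quotient of $\Z_p\db{G_i}$. Choose an open normal subgroup $N_i$ of $G_i$ that lies in the Frattini subgroup of $D_i$ and maps trivially to $T_i^\times$. Put $H_i=G_i/N_i$. Then $B_i/J(B_i)^m=T_i$, and $T_0\cong T_1$ by Proposition \ref{prop:free}. Since $m\geqslant 2$, Part 3 of Lemma \ref{lem:bimodule} shows that $B_i$ is a single block. Its defect group $D_i/N_i$ has the same Frattini quotient as $D_i$.
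\end{proof}

\begin{rem}\label{rem:example}
For $p=2$, the groups of Proposition \ref{prop:XY} are $X=S_5$ and $Y=S_3\wr C_2$. Each is $2$-generated and has three simple modules in characteristic $2$, of dimensions $1,4,4$. Let $G$ and $H$ be completions of $F_2$ along $X$ and $Y$. Then $\Z_2\db{G}\cong\Z_2\db{H}$ is a block with three simple modules, and by Lemma \ref{lem:bimodule} the dimensions of the groups $\tn{Ext}^1_{\F_2\db{G}}$ between them form the matrix
$$\begin{pmatrix}2&4&4\\4&17&16\\4&16&17\end{pmatrix}.$$
Its defect group is free of rank $1+15=16$ in $G$, and free of rank $1+9=10$ in $H$. The group $H$ is prosolvable and $G$ is not. So $\Z_2\db{G}$ does not detect prosolvability either, and the hypothesis of Corollary \ref{cor:solvable} is needed for both groups.
\end{rem}

\begin{rem}\label{rem:limits}
In Theorems \ref{teo:mainfree} and \ref{teo:mainsurface} the defect groups are distinguished by their Euler characteristics. By Theorem \ref{teo:euler}, this is possible only when the $p$-Sylow subgroups have different indices and non-zero Euler characteristic. The method therefore does not decide whether a finitely generated pro-$p$ group $P$ is determined by $\Z_p\db{P}$, or whether a block determines its defect group when that group is finite or $p$-adic analytic.
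\end{rem}

\end{document}
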